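\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{\mathbb{F}}

\title[Cycles and homomorphisms to random modules]{Cycles and Homomorphisms to Random Modules over Free Group Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a finitely presented module over the group algebra $\F_q[F]$ of a
free group of finite rank. A theorem of de la Nuez Gonz\'alez and
Jaikin-Zapirain describes the average number of homomorphisms from $L$ to an
$n$-dimensional module $V$ in terms of the submodules of $L$ without nonzero
free quotients.

We give a short proof by counting the elements of $\Tor_1(L,V^*)$ instead of
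the homomorphisms. Each element is supported on one of these submodules, and
sorting the elements by support gives the formula term by term, without
M\"obius inversion or cancellation.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a free group with a finite basis $X$, and let $w\in F$. If $w$
belongs to a basis of $F$, then its image under a random homomorphism from
$F$ to a finite group is uniformly distributed. Puder and Parzanchevski
\cite{PP15} proved the converse by estimating the average number of fixed
points of $w$ in a random permutation representation. Ernst-West, Puder, and
Seidel \cite{EPS24} studied the corresponding average
$\mathbb E_w[\mathrm{fix}]$ for fixed vectors in a random representation
$F\to\GL_n(q)$, with $q$ fixed. They showed that it is eventually rational in
$q^n$, found its limit, and computed the next term when $w$ is not a proper
power.

In \cite{NJ26}, de la Nuez Gonz\'alez and Jaikin-Zapirain passed from words
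to modules. Put $K=\F_q$ and $R=K[F]$. Unless stated otherwise, modules are
right $R$-modules. For a homomorphism $\phi\colon F\to\GL_n(q)$, write
$V_\phi$ for the space $K^n$ of row vectors with the action given by $\phi$.
For a finitely presented module $L$, put
\[
\Lambda_L(n)=\frac{1}{|\GL_n(q)|^{|X|}}
\sum_{\phi\colon F\to\GL_n(q)}|\Hom_R(L,V_\phi)|.
\]
The choice $L=R/(w-1)R$ gives $\mathbb E_w[\mathrm{fix}]$.

By a theorem of Cohn \cite{Co64} and Lewin \cite{Lew69}, every submodule of a
free $R$-module is free, of a well-defined rank. Thus $L=E/D$ with $E$ and
$D$ free of finite rank, and the \textbf{Euler characteristic}
$\chi(L)=\rk E-\rk D$ depends only on $L$, by Schanuel's lemma. Call a module
\textbf{algebraic} if its only free quotient is zero, and let $A(L)$ be the
set of nonzero algebraic submodules of $L$. Our purpose is to give a simple
proof of the main result of \cite{NJ26}.

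\begin{teo}[{\cite[Theorem~1.1]{NJ26}}]\label{main}
For every finitely presented module $L$, the set $A(L)$ is finite,
$\Lambda_L(n)$ agrees with a rational function of $q^n$ when $n$ is large,
and
\[
\Lambda_L(n)=q^{\chi(L)n}
+\sum_{N\in A(L)}q^{\chi(L/N)n}\bigl(1+O(q^{-n})\bigr).
\]
\end{teo}

Let us compare the two arguments. The proof in \cite{NJ26}, which is the only
earlier one we know, first develops a structure theory of partial modules
from Schreier transversals. It then sorts homomorphisms by their kernels. The
resulting contributions cancel heavily. The cancellation is controlled by
three M\"obius inversions, as in \cite{PP15}, and by a signed series indexed
by tuples of sets of projective points.

We start instead from the identity
\begin{equation}\label{homtor}
|\Hom_R(L,V)|=q^{\chi(L)\dim V}\,|\Tor_1^R(L,V^*)|.
\end{equation}
The elements of $\Tor_1^R(L,V^*)$, which we call cycles, are tuples of linear
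maps $V\to L$. The images of these maps generate a submodule, the support of
the cycle, and this submodule is always algebraic. Hence, for every $n$,
\begin{equation}\label{exact}
\Lambda_L(n)=q^{\chi(L)n}\Bigl(1+\sum_{N\in A(L)}s_N(n)\Bigr),
\end{equation}
where $s_N(n)\geq0$ is the average number of cycles with support $N$. A
direct count gives $s_N(n)=q^{-\chi(N)n}(1+O(q^{-n}))$, and the finiteness of
$A(L)$ comes out of the same count. Besides the Cohn--Lewin theorem, we use
only linear algebra and the comparison of two free resolutions.

Several ingredients have earlier sources. The frames of
Section~\ref{sec:frames} are the finite-dimensional partial modules of
\cite{NJ26}, realized inside $L$, although we need none of their structure
theory. The use of the transitivity of $\GL_n(q)$ in Lemma~\ref{count} is
modeled on \cite{EPS24} and \cite[Proposition~3.3]{NJ26}. Identity
\eqref{homtor} is a standard Euler characteristic computation. Its closest
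relative in the study of word measures is the theorem of Seidel, Ernst-West,
and Puder \cite[Theorem~1.7]{SEP25} that suitably normalized averages are
invariant under a variant of Cohn's duality. What we add is the partition of
the cycles by support and the enumeration of each part.

\section{Frames}\label{sec:frames}

Theorem~\ref{main} is obvious for the trivial group, so we assume that
$X\neq\varnothing$, and we put $Y=X\cup X^{-1}$. Dimensions and unadorned
tensor products are taken over $K$. If $U$ is a vector space, then
$U\otimes R$ is a free module, with $R$ acting on the second factor.

\subsection{The definition of frames}

Every module $L$ has the free resolution
\begin{equation}\label{standard}
0\longrightarrow\bigoplus_{x\in X}L\otimes R
\xrightarrow{\ \partial\ }L\otimes R\longrightarrow L\longrightarrow0,
\end{equation}
where the map to $L$ is multiplication and, on the summand indexed by $x$,
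\[
\partial(u\otimes r)=u\otimes r-ux\otimes x^{-1}r.
\]
Indeed, the augmented chain complex $0\to R^X\to R\to K\to0$ of the Cayley
tree of $F$, with first map $(r_x)\mapsto\sum_x(1-x^{-1})r_x$, is exact. The
linear bijection $u\otimes g\mapsto ug\otimes g$ $(g\in F)$ identifies
\eqref{standard} with the tensor product of $L$ and this complex.

A \textbf{frame} in $L$ is a tuple $(M,(U_x)_{x\in X})$ of finite-dimensional
subspaces of $L$ with $U_x+U_xx\subseteq M$ for all $x$. We put
$U_{x^{-1}}=U_xx$, so that $U_{y^{-1}}=U_yy$ for every $y\in Y$. The frame
\textbf{presents} $L$ if the subcomplex
\begin{equation}\label{small}
0\longrightarrow\bigoplus_{x\in X}U_x\otimes R
\xrightarrow{\ \partial\ }M\otimes R\longrightarrow L\longrightarrow0
\end{equation}
of \eqref{standard} is exact. Since $\partial$ is always injective, this
means that multiplication identifies $L$ with the quotient of $M\otimes R$ by
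the relations
\begin{equation}\label{relations}
u\otimes y=uy\otimes1\qquad(y\in Y,\ u\in U_y).
\end{equation}
Here the relations for $y$ are equivalent to those for $y^{-1}$. If the frame
presents $L$, then
\begin{equation}\label{chi}
\chi(L)=\dim M-\sum_{x\in X}\dim U_x.
\end{equation}

\subsection{Presentations of algebraic modules}

The members of $A(L)$ are not assumed to be finitely generated. A standard
argument shows that they are; cf.\ \cite[Section~2]{SEP25}.

\begin{lem}\label{fp}
If $L$ is finitely presented and $N\in A(L)$, then $N$ and $L/N$ are finitely
presented, and $\chi(L/N)=\chi(L)-\chi(N)$.
\end{lem}

\begin{proof}
Write $L=E/D$ with $E$ and $D$ free of finite rank, and let $N=E'/D$. The
module $E'$ is free, and $D$ lies in the submodule $E_0$ generated by a
finite part of a basis of $E'$. Then $E'/E_0$ is a free quotient of $N$, so
$E'=E_0$ has finite rank. The assertions follow from $N=E'/D$ and
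$L/N=E/E'$.
\end{proof}

The first part of the next lemma is a form of Higman's linearization trick
\cite{Hi40}; compare \cite[Proposition~2.3]{NJ26}. The second part imitates
the removal of leaves from a Stallings graph \cite{St83}.

\begin{lem}\label{frame}
Every finitely presented module $L$ is presented by a frame $(M,(U_x))$. If
$L$ is algebraic, the frame can be chosen so that
\begin{equation}\label{noleaves}
M=\sum_{z\in Y\setminus\{y\}}U_z\qquad\text{for every }y\in Y.
\end{equation}
\end{lem}

\begin{proof}
Choose a finite presentation of $L$ with generators $e_i$ and relations
$\sum_ie_i\rho_{ij}=0$. Let $\ell$ bound the lengths of the group elements
occurring in the $\rho_{ij}\in R$. Let $M\subseteq L$ be the span of the
$e_ig$ with $g\in F$ of length at most $\ell$, and put $U_y=M\cap My^{-1}$.
Let $\widetilde L$ be the quotient of $M\otimes R$ by \eqref{relations}. By
induction on the length of $g$, we have $e_i\otimes g=e_ig\otimes1$ in
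$\widetilde L$ whenever this length is at most $\ell$. Therefore the elements
$e_i\otimes1$ generate $\widetilde L$ and satisfy the defining relations of
$L$. So $e_i\mapsto e_i\otimes1$ defines an inverse of the multiplication map
$\widetilde L\to L$.

Now let $L$ be algebraic, and take a frame presenting $L$ with $\dim M$
minimal. If \eqref{noleaves} fails for some $y$, then a hyperplane $M'$ of
$M$ contains $U_z$ for all $z\neq y$. It cannot contain $U_y$ as well, for
then $L$ would map onto $(M/M')\otimes R\cong R$. Choose
$u\in U_y\setminus M'$ and put $U'_y=U_y\cap M'$, so that
\[
M=M'\oplus Ku,\qquad U_y=U_y'\oplus Ku.
\]
Replacing $M,U_y,U_{y^{-1}}$ by $M',U'_y,U'_yy$ gives a smaller frame. The
presentation defined by the old frame is obtained from the one defined by the
new frame by adding the generator $u\otimes1$ and the single relation
\[
u\otimes1=uy\otimes y^{-1}.
\]
Since $uy\in U_{y^{-1}}\subseteq M'$, this relation just expresses the added
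generator in terms of the others. Thus the smaller frame also presents $L$, a
contradiction.
\end{proof}

\section{Counting cycles over a random module}

Let $V$ be a finite-dimensional module. Its dual $V^*=\Hom_K(V,K)$ is a left
module, with $(r\xi)(v)=\xi(vr)$, and
$(U\otimes R)\otimes_RV^*=\Hom_K(V,U)$ for every vector space $U$. Computing
with the resolution \eqref{standard}, we identify $\Tor_1^R(L,V^*)$ with the
space $Z(V,L)$ of tuples $a=(a_x)_{x\in X}$ of linear maps $V\to L$ such that
\begin{equation}\label{cycle}
\sum_{x\in X}\bigl(a_x(v)-a_x(vx^{-1})x\bigr)=0
\qquad\text{for all }v\in V.
\end{equation}
We call these tuples \textbf{cycles}. The \textbf{type} of $a$ is the tuple
of subspaces $(a_x(V))_{x\in X}$, and the \textbf{support} of $a$ is the
submodule of $L$ that they generate. For a submodule $N\leq L$, it is clear
from \eqref{cycle} that $Z(V,N)$ consists of the cycles in $Z(V,L)$ whose
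support lies in $N$.

\begin{lem}\label{cycles}
Let the frame $(M,(U_x))$ present $L$, and let $V$ be a module of dimension
$n$.
\begin{enumerate}
\item[(a)] Every $a\in Z(V,L)$ satisfies $a_x(V)\subseteq U_x$ for all
$x\in X$.
\item[(b)] $|\Hom_R(L,V)|=q^{\chi(L)n}|Z(V,L)|$.
\item[(c)] The support of every $a\in Z(V,L)$ is algebraic.
\end{enumerate}
\end{lem}

\begin{proof}
The inclusion of \eqref{small} in \eqref{standard} is a map of free
resolutions lifting the identity of $L$. It is therefore a homotopy
equivalence \cite[Theorem~I.7.5]{Br82}, and it induces an isomorphism on
homology after applying $-\otimes_RV^*$. This proves (a) and gives an exact
sequence
\[
0\to Z(V,L)\to\bigoplus_{x\in X}\Hom_K(V,U_x)\to\Hom_K(V,M)
\to L\otimes_RV^*\to0.
\]
The dual space of $L\otimes_RV^*$ is $\Hom_R(L,V^{**})=\Hom_R(L,V)$. Counting
dimensions and using \eqref{chi}, we obtain (b).

Finally, let $\pi$ be a homomorphism from the support of $a$ onto a free
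module $E$. Then $(\pi\circ a_x)_{x\in X}$ lies in
$Z(V,E)=\Tor_1^R(E,V^*)=0$. So $\pi$ vanishes on a generating set, and $E=0$.
\end{proof}

Let $T=(T_x)_{x\in X}$ be a tuple of finite-dimensional subspaces of a module
$L$. Put
\[
T_{x^{-1}}=T_xx,\qquad S_T=\sum_{y\in Y}T_y,\qquad
\chi(T)=\dim S_T-\sum_{x\in X}\dim T_x.
\]
We say that $T$ is \textbf{tight} if
$T_y\subseteq\sum_{z\in Y\setminus\{y\}}T_z$ for every $y\in Y$. (The word
comes from the theory of polymatroids; see \cite[Example~1.7]{Sh26}.) Let
$c_T(n)$ be the average, over all $\phi\colon F\to\GL_n(q)$, of the number of
cycles of type $T$ in $Z(V_\phi,L)$.

\begin{lem}\label{count}
For $n\geq\max_x\dim T_x$, the number $c_T(n)$ is given by a rational
function of $q^n$. If $T$ is not tight, then $c_T(n)=0$. If $T$ is tight,
then
\[
c_T(n)=q^{-\chi(T)n}\bigl(1+O(q^{-n})\bigr).
\]
\end{lem}

\begin{proof}
Write $a_{x^{-1}}(v)$ for the term $-a_x(vx^{-1})x$ in \eqref{cycle}. A cycle
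of type $T$ in $Z(V_\phi,L)$ is then the same thing as a family of linear
surjections $a_y\colon K^n\to T_y$ $(y\in Y)$ such that
\begin{enumerate}
\item[(i)] $\sum_{y\in Y}a_y=0$;
\item[(ii)] $a_{x^{-1}}(v\phi(x))=-a_x(v)x$ for all $x\in X$ and $v\in K^n$.
\end{enumerate}
Only (ii) involves $\phi$. We count the families satisfying (i), and then
find the probability of (ii). The number of linear surjections from $K^n$
onto a space of dimension $k$ is
\[
p_k=\prod_{i=0}^{k-1}(q^n-q^i),
\]
a monic polynomial of degree $k$ in $q^n$.

Let $W$ be the kernel of the summation map $\bigoplus_{y\in Y}T_y\to S_T$,
and let $\mathcal B$ be the finite set of subspaces of $W$ that project onto
every $T_y$. A family of surjections satisfying (i) is a linear map
$K^n\to W$ whose image belongs to $\mathcal B$. So there are
$\sum_{B\in\mathcal B}p_{\dim B}$ such families.

Fix one of them. For each $x\in X$, both $a_{x^{-1}}$ and
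$v\mapsto-a_x(v)x$ are surjections $K^n\to T_xx$, and $\GL_n(q)$ permutes the
$p_{\dim T_x}$ surjections onto this space transitively. The matrices
$\phi(x)$ are independent and uniformly distributed, so (ii) holds with
probability $\prod_x1/p_{\dim T_x}$. Hence
\begin{equation}\label{formula}
c_T(n)=\frac{\sum_{B\in\mathcal B}p_{\dim B}}{\prod_{x\in X}p_{\dim T_x}}.
\end{equation}

Tightness says exactly that $W$ projects onto every $T_y$. If it fails, then
$\mathcal B$ is empty. If it holds, then $W\in\mathcal B$, and the numerator
of \eqref{formula} is monic in $q^n$ of degree
\[
\dim W=2\sum_{x\in X}\dim T_x-\dim S_T=\sum_{x\in X}\dim T_x-\chi(T).
\]
The denominator is monic of degree $\sum_x\dim T_x$, and the estimate
follows.
\end{proof}

For a finitely presented module $N$, let $s_N(n)$ be the average number of
cycles in $Z(V_\phi,N)$ whose support is all of $N$.

\begin{pro}\label{support}
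Let $N$ be a finitely presented algebraic module. Then $s_N(n)$ agrees with a
rational function of $q^n$ when $n$ is large, and
\[
s_N(n)=q^{-\chi(N)n}\bigl(1+O(q^{-n})\bigr).
\]
\end{pro}

\begin{proof}
Choose a frame $(M,(U_x))$ that presents $N$ and satisfies \eqref{noleaves}.
By Lemma~\ref{cycles}(a),
\[
s_N(n)=\sum_Tc_T(n),
\]
where $T$ runs over the finitely many tuples of subspaces $T_x\subseteq U_x$
that together generate $N$. Rationality now follows from Lemma~\ref{count}.

By \eqref{noleaves}, the tuple $U=(U_x)$ is tight and $S_U=M$. Thus $U$
occurs in the sum, $\chi(U)=\chi(N)$, and
\[
c_U(n)=q^{-\chi(N)n}\bigl(1+O(q^{-n})\bigr).
\]
In particular, $c_U(n)>0$ for large $n$. So we may fix a finite-dimensional
module $V$ and a cycle $a\in Z(V,N)$ of type $U$.

By Lemma~\ref{count}, it remains to show that $\chi(T)>\chi(U)$ for every
other $T$ in the sum. The map $\partial$ of \eqref{small} induces a
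homomorphism
\[
\bigoplus_{x\in X}(U_x/T_x)\otimes R\longrightarrow(M/S_T)\otimes R,
\]
whose cokernel is $N/S_TR=0$. Applying $-\otimes_RV^*$, we obtain a linear
surjection
\[
\bigoplus_{x\in X}\Hom_K(V,U_x/T_x)\longrightarrow\Hom_K(V,M/S_T).
\]
The image of $a$ in the left-hand side lies in the kernel, because $a$ is a
cycle. It is nonzero, because $a_x(V)=U_x\neq T_x$ for some $x$. Therefore
\[
\sum_{x\in X}\dim(U_x/T_x)>\dim(M/S_T),
\]
which is the inequality $\chi(T)>\chi(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(M,(U_x))$ be a frame presenting $L$, and let $N\in A(L)$. By
Lemma~\ref{fp} and Proposition~\ref{support}, we have $s_N(n)>0$ for large
$n$. Hence $N$ is the support of a cycle in some $Z(V_\phi,L)$, and by
Lemma~\ref{cycles}(a) it is generated by a subset of the finite set $M$. So
$A(L)$ is finite.

By Lemma~\ref{cycles}(c), the support of every nonzero cycle belongs to
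$A(L)$. Averaging Lemma~\ref{cycles}(b) over $\phi$ and sorting the cycles by
support, we obtain \eqref{exact}:
\[
\Lambda_L(n)=q^{\chi(L)n}+\sum_{N\in A(L)}q^{\chi(L)n}s_N(n).
\]
By Proposition~\ref{support} and Lemma~\ref{fp}, the term indexed by $N$ is
rational in $q^n$ for large $n$ and equals
$q^{\chi(L/N)n}\bigl(1+O(q^{-n})\bigr)$.
\end{proof}

\section{The calculation of $\Lambda_L(n)$ in two examples}

Formula \eqref{formula} also gives exact values. We illustrate this in two
cases where the answer is known; neither is needed for the proof.

First let $F=\langle x\rangle$ and let $L$ be finite-dimensional, so that
$\chi(L)=0$ by \eqref{standard}. A type $T$ is tight exactly when $T_x=T_xx$,
that is, when $T_x$ is a submodule. In that case $W\cong T_x$,
$\mathcal B=\{W\}$ and $c_T(n)=1$. Thus, for $n\geq\dim L$, the average
$\Lambda_L(n)$ is the number of submodules of $L$. In particular, for
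$n\geq l\geq 1$, the average $\mathbb E_{x^l}[\mathrm{fix}]$ is the number of
ideals of $\F_q[x]/(x^l-1)$, in agreement with the limit found in
\cite{EPS24}.

Next let $|X|=d$ and let $L=K$ be the trivial module, so that $\chi(L)=1-d$.
Put $Q=q^n$. A type is determined by the set of $x\in X$ with $T_x=K$. If this
set has $k$ elements, the numerator of \eqref{formula} counts the $2k$-tuples
of nonzero linear forms on $K^n$ with sum zero. There are
$\bigl((Q-1)^{2k}+Q-1\bigr)/Q$ of them. Consequently,
\[
\Lambda_K(n)=Q^{1-d}\sum_{k=0}^d\binom dk
\frac{(Q-1)^{2k}+Q-1}{Q\,(Q-1)^k}=1+(Q-1)^{1-d},
\]
which is the average number of vectors fixed by $d$ independent random
elements of $\GL_n(q)$.

\end{document}
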